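# C-matrices determine seeds: beyond total sign-skew-symmetry, and at every base point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Huang and Li proved that a seed of a skew-symmetrizable cluster algebra with principal coefficients is determined by its C-matrix. We prove this for every integer exchange matrix with zero diagonal, assuming only that each mutation performed is sign-skew-symmetric in its own direction. The proof is elementary and includes a short proof of sign-coherence in this generality. For skew-symmetrizable matrices, we show that the C-matrix can be replaced by the logarithmic Jacobian of the Y-pattern at any positive point, by any limit of such Jacobians, or by a single generic coefficient row. We also prove the uniqueness half of the cluster earthquake theorem for all skew-symmetrizable types.

## 1. Introduction

### 1.1. Setting

Vectors are row vectors, inequalities are entrywise, and $[a]_+=\max(a,0)$. Matrix mutation $\mu_k$ negates row $k$ and column $k$, and replaces every other entry by
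$$b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}.\tag{1}$$
It commutes with negation and with transposition.

Let $B$ be **any** $n\times n$ integer matrix with zero diagonal. Call $k$ *admissible* for $B$ if $\operatorname{sgn}b_{jk}=-\operatorname{sgn}b_{kj}$ for all $j$. In that case $\mu_kB$ has zero diagonal, and $k$ is admissible for it.

Place $B$ at a vertex $t_0$ of the $n$-regular tree, and let $\mathbb T$ be the subtree reached by admissible mutations. It is the whole tree exactly when $B$ is totally sign-skew-symmetric.

The usual rules attach to each $t\in\mathbb T$ a seed with principal coefficients
$$\Sigma_t=(\mathbf x_t,\tilde B_t),\qquad \mathbf x_t=(x_{1;t},\dots,x_{n;t}),\qquad \tilde B_t=\begin{pmatrix}B_t\\ C_t\end{pmatrix},\qquad C_{t_0}=I.$$
The frozen variables are $x_{i;t}=x_i$ for $n<i\le 2n$.

### 1.2. Previous results

Fomin and Zelevinsky conjectured that $C_t$ determines $\Sigma_t$ [FZ, Conjecture 4.7].

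* **Skew-symmetrizable matrices.** Cao, Huang and Li [CHL] proved the conjecture using the positivity and sign-coherence theorems of [GHKK]. Nakanishi [N] extended this to synchronicity of periodicities. The $g$-vector cones form a fan [GHKK].
* **Totally sign-skew-symmetric matrices.** In the acyclic case, [CHL] shows that the triple $(G_t,C_t,B_t)$ determines the seed. In general, Li and Pan [LP] obtained positivity and sign-coherence, and Pan [P] obtained the tropical dualities of [NZ]. The conjecture for these matrices can be deduced from their results, so we regard that case as known. Cao [C2] recently proved linear independence of cluster monomials in this setting using Newton polytopes. These results on cluster algebras all assume total sign-skew-symmetry.
* **Other base points.** The matrix $C_t$ is the limit at $y=0$ of the logarithmic Jacobian of the Y-pattern. At positive points, Asaka, Ishibashi and Kano [AIK] proved an analogue of Thurston's earthquake theorem, and its infinitesimal version, in finite type. The limits at other tropical points are the presentation matrices of [IK]. The valuative independence theorem of [CMMM] is closely related to the generic tropical case of Theorem B below.

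### 1.3. Results

Let $(M_t)_{t\in\mathbb T}$ be a family of invertible real $n\times n$ matrices. Let $g_{i;t}$ be row $i$ of $M_t^{-1}$, and put
$$K_t=\{v: vM_t\ge0\}=\operatorname{cone}(g_{1;t},\dots,g_{n;t}).$$
Call the family **faithful** if the following hold for all $s,t\in\mathbb T$:

* **(F1)** If $x_{i;s}=x_{j;t}$, then $g_{i;s}=g_{j;t}$.
* **(F2)** $K_s\cap K_t$ is the cone spanned by the $g_{i;s}$ with $x_{i;s}\in\mathbf x_t$.

In particular, $\dim(K_s\cap K_t)$ is the number of common cluster variables. We show in §4 that a faithful family also satisfies:

* **(F3)** $M_s=M_t$ if and only if $\Sigma_s=\Sigma_t$. If the columns of $M_s$ and $M_t$ merely lie in one open half-space through the origin, then $\Sigma_s$ and $\Sigma_t$ agree up to relabelling.

**Theorem A.** *For every integer matrix $B$ with zero diagonal, the matrices $C_t$, $t\in\mathbb T$, are invertible, have sign-coherent columns, and form a faithful family. In particular, $C_s=C_t$ implies $\Sigma_s=\Sigma_t$.*

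Admissibility cannot be weakened to $b_{jk}b_{kj}\le0$ (Example 2).

Now let $B$ be skew-symmetrizable. Its Y-pattern is given by
$$y'_k=y_k^{-1},\qquad y'_j=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\ne k).$$
For initial values $\xi\in\mathbb R_{>0}^n$, put
$$J_t(\xi)=\left(\frac{\partial\log y_{j;t}}{\partial\log y_{i;t_0}}(\xi)\right)_{i,j}.$$
These matrices have determinant $\pm1$. A *Jacobian family* is a family $(J_t(\xi))_t$, or a pointwise limit of a sequence of such families. The C-matrices form one Jacobian family.

**Theorem B.** *If $B$ is skew-symmetrizable, every Jacobian family is faithful.*

**Theorem C.** *Let $B$ be skew-symmetrizable, let $\xi,\xi'\in\mathbb R^n_{>0}$, and put $\rho_{i;t}=y_{i;t}(\xi')/y_{i;t}(\xi)$. Suppose $\rho_{i;s}\ge1$ and $\rho_{i;t}\ge1$ for all $i$. Whenever $\rho_{i;s}>1$, there is a $j$ with $x_{i;s}=x_{j;t}$ and $\rho_{i;s}=\rho_{j;t}$. In particular, up to relabelling, at most one seed has all its ratios greater than $1$.*

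In the language of [AIK], this is the injectivity of the pre-earthquake map, with no finiteness assumption.

**Corollary D.** *Let $B$ be skew-symmetrizable.*

1. *Append to $B$ one real row $\theta$ whose entries are linearly independent over $\mathbb Q$, with arbitrary signs. Let $\theta^t$ be the mutated row at $t$. Then $\theta^s=\theta^t$ if and only if $\Sigma_s=\Sigma_t$.*
2. *Append to $B$ an integer coefficient matrix $Q$ of rank $n$, all of whose mutations $Q_t$ have sign-coherent columns. Then $Q_s=Q_t$ implies $\Sigma_s=\Sigma_t$.*

**What is new.** To my knowledge, Theorem A is new for matrices that are not totally sign-skew-symmetric, including its assertion of sign-coherence. Its proof assumes neither positivity nor sign-coherence, and uses no categorification or scattering diagrams. Theorems B and C and Corollary D go beyond [CHL] already for quivers. They use one substantial outside result, Laurent positivity for skew-symmetrizable matrices [GHKK]. I do not know whether they hold without skew-symmetrizability.

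## 2. Laurent expansions and tropical points

In §§2–4, $B$ is arbitrary with zero diagonal. On an edge $t\xrightarrow{k}t'$, unprimed data belong to $t$ and primed data to $t'$. Since $b_{kk}=0$, mutation is a composition of invertible row and column operations. So every $\tilde B_t$ has rank $n$.

For **every** $k\le n$, admissible or not, put
$$P_{k;t}=\prod_{i\le 2n}x_{i;t}^{[b^t_{ik}]_+}+\prod_{i\le 2n}x_{i;t}^{[-b^t_{ik}]_+},\qquad x'_{k;t}=P_{k;t}/x_{k;t}.$$
The polynomial $P_{k;t}$ has two distinct terms and does not involve $x_{k;t}$.

Let $L_t=\mathbb Z[x_{1;t}^{\pm1},\dots,x_{2n;t}^{\pm1}]$, and let $L_{t,k}$ be the Laurent ring with $x_{k;t}$ replaced by $x'_{k;t}$. Note that $x_{k;t}$ is not a unit of $L_{t,k}$. The ring
$$U_t=L_t\cap L_{t,1}\cap\dots\cap L_{t,n}$$
contains all $x_{i;t}$ and all $x'_{k;t}$.

The next lemma is the upper bound theorem of [BFZ]. We include a proof to show that admissibility suffices.

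**Lemma 1.** *The ring $U=U_t$ is independent of $t\in\mathbb T$.*

*Proof.* Take an edge $t\xrightarrow{k}t'$. Then $L_{t'}=L_{t,k}$ and $L_{t',k}=L_t$. By symmetry, it suffices to prove $L_{t,k}\cap L_{t,j}\subseteq L_{t',j}$ for $j\ne k$.

Drop the index $t$, and let $R$ be the Laurent ring in the variables other than $x_j,x_k$. Put $x''_j=P_{j;t'}/x_j$ and
$$A=L_{t',j}=R[(x_k')^{\pm1},(x_j'')^{\pm1}].$$
This is a unique factorization domain containing $x_j$, and hence $x_k$. We claim that $x'_j\in A$, and that $x_j$ is coprime in $A$ to both $x_k$ and $x'_j$. The claim gives
$$L_{t,k}\cap L_{t,j}\subseteq A[1/x_j]\cap A[1/(x_kx'_j)]=A.$$

Suppose $b_{jk}=b_{kj}=0$. Then $x'_j=x''_j$ is a unit, and $x_j,x_k$ are associates of $P_j,P_k$. These binomials have coefficients $1$, and their Newton polytopes are nonparallel segments. So they are coprime.

Otherwise, after negating $\tilde B_t$ if necessary, we have $b_{jk}=b>0$ and $b_{kj}=-c<0$. Write
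$$P_k=N_1x_j^b+N_2,\qquad P_j=N_3x_k^c+N_4,$$
with monomials $N_i\in R$. By (1), $b'_{kj}=c$ and $b'_{ij}=b_{ij}-c[-b_{ik}]_+$ for $i\ne k$. Thus $P_{j;t'}=uS$, where $u$ is a unit of $R$ and $S=N_3N_2^c+N_4(x'_k)^c$. Consequently
$$x'_j=\frac{N_3(N_1x_j^b+N_2)^c+N_4(x'_k)^c}{(x'_k)^cx_j}=(x'_k)^{-c}\bigl(u^{-1}x''_j+h(x_j)\bigr)$$
for a polynomial $h$ over $R$. So $x'_j\in A$.

Up to a unit, a prime factor $\pi$ of $x_j$ in $A$ is a prime factor of $S$ in $R[(x'_k)^{\pm1}]$. Hence $x''_j$ is still a Laurent indeterminate modulo $\pi$. Modulo $\pi$, the element $x_k=N_2/x'_k$ is a unit, and $x'_j=(x'_k)^{-c}(u^{-1}x''_j+h(0))$ is nonzero. This proves the claim. ∎

A **row** is a family $p=(p^t)_{t\in\mathbb T}$ in $\mathbb R^n$ that mutates like a row appended to $B_t$:
$$p'_k=-p_k,\qquad p'_j=p_j+p_k[b_{kj}]_++[-p_k]_+b_{kj}\quad(j\neq k).\tag{2}$$

A **tropical point** is a family $a=(a^t)$ in $\mathbb R^{2n}$ obeying the max-plus exchange relations. With $p^t=-a^t\tilde B_t$, these read
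$$a'_k=-a_k+\sum_{i\le2n}[-b_{ik}]_+a_i+[-p_k]_+,\qquad a'_i=a_i\quad(i\ne k).\tag{3}$$
Substituting (1) and (3) into $p'=-a'\tilde B'$ gives (2). So $p$ is a row, and we say that $a$ *lifts* $p$. Every row has a lift, because $\tilde B_t$ has rank $n$.

Rows and tropical points can be prescribed freely at any one vertex, and the changes of vertex are homeomorphisms.

Write $\mathcal N_t(f)$ for the Newton polytope of $f\in L_t$. The following standard fact is also the starting point of [C2].

**Lemma 2.** *For every tropical point $a$,*
$$a^s_i=\max\{m\cdot a^t: m\in\mathcal N_t(x_{i;s})\}.$$
*So $a^s_i$ is a convex function of $a^t$. For every $k\le n$, it is also convex in the coordinates obtained by replacing $a^t_k$ with $a'_k$ from (3).*

*Proof.* The exchange relations express $x_{i;s}$ as $F/G$, where $F,G$ are polynomials with nonnegative coefficients in the variables at $t$. Max-plus evaluation respects sums, products and quotients. So $a_i^s$ is the difference of the support functions of $\mathcal N_t(F)$ and $\mathcal N_t(G)$ at $a^t$.

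By Lemma 1, $x_{i;s}\in L_t$, and therefore $\mathcal N_t(F)=\mathcal N_t(G)+\mathcal N_t(x_{i;s})$. This gives the formula. The same argument applies to $L_{t,k}$. ∎

**Lemma 3.** *If a cluster variable $x_{i;s}$ has only one term as an element of $L_t$, then $x_{i;s}\in\mathbf x_t$.*

*Proof.* An element $c\prod_kx_{k;t}^{m_k}$ of $U$, with $0\ne c\in\mathbb Z$, has $m_k\ge0$ for all $k\le n$. Otherwise $P_{k;t}$ would divide $c$ in $L_{t,k}$.

Write $x_{i;s}$ in this form. It is a unit of $L_s$. Hence $c=\pm1$, and every $x_{k;t}$ with $k\le n$ and $m_k>0$ is a unit of $L_s$. The mutable exponents of these units are nonnegative by the first paragraph. They are not all zero, since $x_{k;t}$ is algebraically independent of the frozen variables.

Comparing total degrees in $\mathbf x_s$ gives $x_{i;s}=\pm z\,x_{j;t}$ for some $j\le n$ and some frozen Laurent monomial $z$. The sign is $+$ because the variables are subtraction-free. For $l>n$, the constant family $a^r=-e_l$ is a tropical point. Applying Lemma 2 to these points gives $z=1$. ∎

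**Lemma 4.** *Let $w$ be a tropical point lifting $p$, and grade $L_s$ by $\deg x_{l;s}=w^s_l$. Suppose that every $x_{k;t}$ is homogeneous. If $p^s_i\ne0$, then $x_{i;s}=x_{j;t}$ for some $j$ with $p^t_j\ne0$.*

*Proof.* Work in the $\mathbb R$-graded ring obtained from $L_s$ by inverting all nonzero homogeneous elements. By Lemma 2, $\deg x_{k;t}=w^t_k$. If $p^t_k=0$, then $P_{k;t}$ and $x'_{k;t}$ are homogeneous.

Let $L$ be either $L_t$ or a ring $L_{t,k}$ with $p^t_k=0$. Then $L$ is a graded subring.

Write $x'_{i;s}=(N_1+N_2)/x_{i;s}$. This lies in $U\subseteq L$, and its two terms have different degrees because $p^s_i\ne0$. So $N_1/x_{i;s}\in L$. The $2n$ variables of $L$ lie in $U$, so there is a monomial $X\in U$ in these variables with $XN_1/x_{i;s}\in U$.

Now $N_1$ is a unit of $L_{s,i}$, while $x_{i;s}$ is a unit of $L_s$ and of every $L_{s,l}$ with $l\ne i$. Therefore $X/x_{i;s}\in U\subseteq L$. It follows that $x_{i;s}$ is a unit of $L$.

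Taking $L=L_t$, Lemma 3 gives $x_{i;s}=x_{j;t}$ for some $j$. This element is not a unit of $L_{t,j}$, so $p^t_j\ne0$. ∎

## 3. Sign-coherence from convexity

The matrix $B^\vee=-B^{\mathsf T}$ has the same tree $\mathbb T$, with exchange matrices $-B_t^{\mathsf T}$. We call its rows *dual rows*, and we mark its other data by $\vee$.

Put
$$\delta(\alpha,\beta)=\beta[-\alpha]_+-\alpha[-\beta]_+.$$
This expression is familiar from the mutation rules for the E- and F-invariants [DWZ, C1]. It vanishes when $\alpha\beta\ge0$, and it satisfies
$$\delta(-\alpha,-\beta)=\delta(\beta,\alpha)=-\delta(\alpha,\beta).$$

For a row $p$ and a dual row $q$, define
$$E_{s,t}(p,q)=\sum_{r\xrightarrow{k}r'}\delta(p^r_k,q^r_k),$$
where the sum is over the path from $s$ to $t$. Then
$$E_{s,t}(p,q)=-E_{t,s}(p,q)=E^\vee_{t,s}(q,p).\tag{4}$$

Write $\langle q,a\rangle=\sum_{i\le n}q_ia_i$, omitting the frozen coordinates. Let $a$ lift $p$. On one edge, (2) for $B^\vee$ and (3) give
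$$\langle q',a'\rangle=\sum_{j\le n,\,j\ne k}\bigl(q_j+q_k[-b_{jk}]_+-[-q_k]_+b_{jk}\bigr)a_j-q_ka'_k\equiv\langle q,a\rangle-\delta(p_k,q_k),$$
modulo a linear form in the frozen coordinates of $a$. Summing along the path gives
$$E_{s,t}(p,q)=\langle q^s,a^s\rangle-\langle q^t,a^t\rangle-\lambda(a).\tag{5}$$
Here $\lambda$ is a linear form in the frozen coordinates that depends only on $q,s,t$.

The map $a^t\mapsto p^t$ is a linear surjection. So (5) and Lemma 2, used for both $B$ and $B^\vee$, give:

* **(V1)** If $q^s\ge0$, then $E_{s,t}(p,q)$ is a convex function of $p^t$.
* **(V2)** If $p^t\le0$, then $E_{s,t}(p,q)=E^\vee_{t,s}(q,p)$ is a concave function of $q^s$.

Let $\sigma_t^\pm$ be the set of rows with $\pm p^t\ge0$, and $\tau_t^\pm$ the set of dual rows with $\pm q^t\ge0$. These sets have nonempty interior.

**Proposition 5.** *For all $s,t\in\mathbb T$ and either choice of sign:*

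*(a) $p^t_kq^t_k\ge0$ for all $p\in\sigma_s^\pm$, $q\in\tau_s^\pm$ and $k\le n$.*

*(b) $E_{s,t}(p,q)=0$ for all $p\in\sigma_s^\pm\cup\sigma_t^\mp$ and $q\in\tau_s^\pm$.*

*Proof.* We use induction on the distance from $s$ to $t$, for all $B$ at once. Distance zero is trivial. Replacing $(B,p,q)$ by $(-B,-p,-q)$ exchanges the two signs, so we treat the upper sign.

(b) Apply (a) at smaller distances to each summand of $E_{s,t}$ and of $E_{t,s}$. This shows that $E_{s,t}$ vanishes on $\sigma_s^+\times\tau_s^+$ and on $\sigma_t^-\times\tau_t^-$.

Let $q\in\tau_s^+$. By (V1), $E_{s,t}(\cdot,q)$ is convex in $p^t$. It vanishes on a nonempty open set, so it is nonnegative everywhere.

Let $p\in\sigma_t^-$. By (V2), $E_{s,t}(p,\cdot)$ is concave in $q^s$. It vanishes on a nonempty open set, so it is nonpositive everywhere.

Hence $E_{s,t}$ also vanishes on $\sigma_t^-\times\tau_s^+$.

(a) Suppose the assertion fails for $p,q,k$. Exchanging $B$ and $B^\vee$ if necessary, we may assume $q^t_k<0<p^t_k$.

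In the coordinates at $t$, the zero set $Z$ of the nonnegative convex function $E_{s,t}(\cdot,q)$ is convex. By (b), it contains $p^t$ and the negative orthant. So the segment from $(-1,\dots,-1)$ to $p^t$ contains an interior point of $Z$ whose $k$-th coordinate is zero. Let $\bar a$ lift that point.

By (5), for $a$ near $\bar a$ we have
$$\langle q^s,a^s\rangle=\langle q^t,a^t\rangle+\lambda(a).$$
Use (3) to replace the coordinate $a^t_k$ by $a'_k$. The right side becomes
$$(\text{a linear form})+q^t_k\Bigl[\sum_{i\ne k}b^t_{ik}a^t_i\Bigr]_+.$$
The linear form in brackets is nonzero and vanishes at $\bar a$. Since $q^t_k<0$, this function is not convex near $\bar a$. But the left side is convex in these coordinates, by Lemma 2 and $q^s\ge0$. This is a contradiction. ∎

Taking $q^s=\pm e_i$ in (b) and (5) gives the following.

* **(L)** For each $s,t$ and each sign, there is a single linear map $\Lambda$ such that $a^s=\Lambda(a^t)$ for all lifts $a$ of rows in $\sigma_s^\pm\cup\sigma_t^\mp$.

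**Corollary 6.** *Each $C_t$ is invertible and has sign-coherent columns. Moreover,*
$$p^t=p^{t_0}C_t\qquad\text{for all }p\in\sigma_{t_0}^+\cup\sigma_t^-.\tag{6}$$

*Proof.* For any $r$ and $k$, some $q\in\tau_{t_0}^+$ has $q^r_k\ne0$, since $\tau_{t_0}^+$ has nonempty interior. By Proposition 5(a), $p^r_k$ does not take both signs on $\sigma_{t_0}^+$. Row $i$ of $C_r$ is $p^r$ for the row with $p^{t_0}=e_i$. This proves sign-coherence.

It also shows that each step (2) acts on $\sigma_{t_0}^+$ by an invertible linear map. So $C_t$ is invertible and (6) holds on $\sigma_{t_0}^+$.

Apply (L) with $s=t_0$ and the upper sign. The linear identity $a^t\tilde B_t=\Lambda(a^t)\tilde B_{t_0}C_t$ holds on the lifts of $\sigma_{t_0}^+$, which have nonempty interior. It therefore holds for all $a^t$. This gives (6) on $\sigma_t^-$. ∎

Equation (6) is a form of the tropical duality of [NZ].

## 4. Proof of Theorem A

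**Lemma 7.** *If $p\in\sigma_s^-\cap\sigma_t^-$ and $p^s_i\ne0$, then $x_{i;s}=x_{j;t}$ for some $j$ with $p^t_j\ne0$.*

*Proof.* Let $w$ lift $p$, and let $\bar w$ be the tropical point with $\bar w^s=-w^s$. Then $w$ lifts a row in $\sigma_t^-$, and $\bar w$ lifts a row in $\sigma_s^+$. Statement (L), with $s,t$ exchanged and the lower sign, gives $\bar w^t=-w^t$.

By Lemma 2, the maximum and minimum of $m\cdot w^s$ on $\mathcal N_s(x_{k;t})$ therefore coincide. So every $x_{k;t}$ is homogeneous for $w^s$, and Lemma 4 applies. ∎

We now verify faithfulness for $M_t=C_t$. By (6),
$$K_t=\{-p^{t_0}:p\in\sigma_t^-\},$$
and $g_{i;t}=-p^{t_0}$ for the row with $p^t=-e_i$.

*(F1).* Suppose $x_{i;s}=x_{j;t}$, and let $q$ be the dual row with $q^s=-e_i$. By Proposition 5(b) and (5),
$$-a^t_j=-a^s_i=\langle q^t,a^t\rangle+\lambda(a)$$
on a set with nonempty interior. Hence $q^t=-e_j$.

Lemma 7 for $B^\vee$ now gives $x^\vee_{i;s}=x^\vee_{j;t}$. Repeating the first step for $B^\vee$ shows that the row with $p^s=-e_i$ has $p^t=-e_j$. Thus $g_{i;s}=g_{j;t}$.

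*(F2).* Let $v=\sum_i\alpha_ig_{i;s}\in K_s\cap K_t$. The row with $p^{t_0}=-v$ lies in $\sigma_s^-\cap\sigma_t^-$ and has $p^s=-\alpha$. By Lemma 7, $\alpha_i\ne0$ implies $x_{i;s}\in\mathbf x_t$. The reverse inclusion follows from (F1).

*A cluster determines its seed.* Suppose $x_{i;s}=x_{\nu(i);t}$ for a permutation $\nu$, and relabel $\Sigma_t$ by $\nu$. Then $C_s=C_t$ by (F1), and $a^s=a^t$ for every tropical point. By (6), $a^s\tilde B_s=a^t\tilde B_t$ on the lifts of $\sigma_{t_0}^+$. These have nonempty interior, so $\tilde B_s=\tilde B_t$.

*(F3), for any faithful family.* Suppose $vM_s>0$ and $vM_t>0$. By (F2), $x_{i;s}=x_{\nu(i);t}$ for a permutation $\nu$, so the seeds agree up to relabelling. If $M_s=M_t$, such a $v$ exists, and (F1) forces $\nu=\mathrm{id}$. Conversely, $\Sigma_s=\Sigma_t$ implies $M_s=M_t$ by (F1).

Together with Corollary 6, this proves Theorem A. ∎

## 5. Arbitrary base points

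Assume now that $d_ib_{ij}=-d_jb_{ji}$ with all $d_i>0$. The same relations hold for every $B_t$. We use two known facts.

* Every cluster variable has nonnegative coefficients in every $L_t$ [GHKK].
* The monomials $\hat y_{j;t}=\prod_ix_{i;t}^{b^t_{ij}}$ obey the Y-pattern recursion [FZ, Proposition 3.9].

### 5.1. A monotonicity lemma

Fix $s,t$ and a Jacobian family $(J_r)$. If it comes from a point $\xi$, give each edge $r\xrightarrow{k}r'$ of the path from $s$ to $t$ the weight
$$\epsilon=\frac{y_{k;r}(\xi)}{1+y_{k;r}(\xi)}.$$
For a limit family, pass to a subsequence along which these finitely many weights converge, and use their limits. In both cases the reversed edge has weight $1-\epsilon$.

For $v\in\mathbb R^n$, put $\alpha^r=vJ_r$ and $\gamma^r_j=\alpha^r_j/d_j$. Differentiating the Y-pattern recursion gives
$$\alpha'_k=-\alpha_k,\qquad \alpha'_j=\alpha_j+([b_{kj}]_+-\epsilon b_{kj})\alpha_k\quad(j\ne k).\tag{7}$$
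With $\beta_i=[-b_{ik}]_++\epsilon b_{ik}$, this becomes $\gamma'_k=-\gamma_k$ and $\gamma'_j=\gamma_j+\beta_j\gamma_k$.

For a row $p$, define
$$H_{s,t}(v,p)=\sum_{r\xrightarrow{k}r'}\gamma^r_k\bigl(\epsilon p^r_k+[-p^r_k]_+\bigr).$$
Reversing an edge negates $\gamma_k$ and leaves the bracket unchanged. So $H_{t,s}=-H_{s,t}$.

**Lemma 8.**

*(a) If $\alpha^s\ge0$, then $H_{s,t}(v,p)\ge0$ for all $p$. If equality holds for all $p$, then $x_{i;s}\in\mathbf x_t$ whenever $\alpha^s_i>0$.*

*(b) If $x_{i;s}=x_{j;t}$ and $\gamma^s=e_i$, then $\gamma^t=e_j$.*

*Proof.* Transport vectors $z\in\mathbb R^{2n}$ along the path by the linear rule
$$z'_k=-z_k+\sum_{i\le 2n}\beta_iz_i,\qquad z'_i=z_i\quad(i\ne k).\tag{8}$$
Define $m_i$ by $z^s_i=m_i\cdot z^t$.

If the family comes from $\xi$, then (8) is the derivative of the exchange relation in logarithmic coordinates, at a positive point with $\hat y_{t_0}=\xi$. So $m_i$ is the gradient of $\log x_{i;s}$ with respect to the logarithms of the variables at $t$. By positivity, it is a convex combination of exponent vectors of $x_{i;s}$. Hence $m_i\in\mathcal N_t(x_{i;s})$. This membership persists for limit families, since the polytope is closed.

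On one edge, $\langle\gamma,z\rangle=\langle\gamma',z'\rangle+\gamma_k\sum_{i>n}\beta_iz_i$. Summing gives
$$\sum_{i\le n}\gamma^s_i\,(m_i\cdot z^t)=\langle\gamma^t,z^t\rangle+\lambda(z),\tag{9}$$
with $\lambda$ linear in the frozen coordinates. In (b) we have $m_i=e_j$, so (9) proves (b).

Let $a$ lift $p$. Rule (3) is rule (8) with the extra term $\epsilon p_k+[-p_k]_+$. The same summation therefore gives
$$\langle\gamma^s,a^s\rangle=\langle\gamma^t,a^t\rangle+\lambda(a)+H_{s,t}(v,p).$$
Subtracting (9) with $z^t=a^t$ yields
$$H_{s,t}(v,p)=\sum_{i\le n}\gamma^s_i\,(a^s_i-m_i\cdot a^t).$$
By Lemma 2, each bracket is nonnegative, and it vanishes for all $a$ only if $\mathcal N_t(x_{i;s})$ is a point. Lemma 3 finishes the proof of (a). ∎

### 5.2. Tropical limits

Let $\theta$ be a row with $\theta^t_k\ne0$ for all $t,k$. Put $\xi_N=\exp(-N\theta^{t_0})$, entrywise. By induction along $\mathbb T$,
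$$-N^{-1}\log y_{k;t}(\xi_N)\longrightarrow\theta^t_k.$$
So the weights tend to $0$ or $1$ according as $\theta^t_k$ is positive or negative.

Comparing (7) with (2), we see that $J_t(\xi_N)$ converges to the derivative $J_t^\theta\in GL_n(\mathbb Z)$ of the map $p^{t_0}\mapsto p^t$ at $\theta$. Moreover,
$$\theta^t=\theta^{t_0}J_t^\theta.\tag{10}$$
For $\theta^{t_0}=(1,\dots,1)$, Corollary 6 shows that no coordinate vanishes and that $J^\theta_t=C_t$. Thus the C-matrices form a Jacobian family.

### 5.3. The remaining proofs

**Proof of Theorem B.** Suppose $x_{i;s}=x_{j;t}$. Lemma 8(b) gives $d_ig_{i;s}=d_jg_{j;t}$ for every Jacobian family. Applying this to the C-matrices and using Theorem A gives $d_i=d_j$. This proves (F1).

Let $v\in K_s\cap K_t$. By Lemma 8(a), both $H_{s,t}(v,\cdot)$ and $H_{t,s}(v,\cdot)=-H_{s,t}(v,\cdot)$ are nonnegative. So both vanish. By the equality case, $v=\sum_i\alpha^s_ig_{i;s}$ involves only common cluster variables. With (F1), this proves (F2). ∎

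**Proof of Theorem C.** For a row $p$, consider the following function on $\mathbb R^n_{>0}$, summed over the path from $s$ to $t$:
$$f_p=\sum_{r\xrightarrow{k}r'}\frac1{d_k}\Bigl(p^r_k\log(1+y_{k;r})+[-p^r_k]_+\log y_{k;r}\Bigr).$$
Its derivative along a tangent vector with initial logarithmic coordinates $v$ is $H_{s,t}(v,p)$, computed at the point in question.

Both $\log y_s$ and $\log y_t$ are global coordinate systems. Join $\xi$ to $\xi'$ by a straight segment in each. By Lemma 8(a), $f_p$ is nondecreasing on the first segment and nonincreasing on the second. So it is constant on the first, for every $p$.

The equality case of Lemma 8(a) now gives $x_{i;s}=x_{\nu(i);t}$, for some index $\nu(i)$, whenever $\rho_{i;s}>1$. By (F1) at every positive point,
$$\frac{\partial}{\partial\log y_{i;s}}=\frac{\partial}{\partial\log y_{\nu(i);t}}$$
for these $i$. Integrating along the first segment gives $\rho_{\nu(i);t}=\rho_{i;s}$. The last assertion follows because a cluster determines its seed. ∎

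**Proof of Corollary D.** (1) Each mutation multiplies the row by a matrix in $GL_n(\mathbb Z)$. So its entries remain independent over $\mathbb Q$, and never vanish. By (10) and this independence, $\theta^s=\theta^t$ is equivalent to $J^\theta_s=J^\theta_t$. Apply Theorem B and (F3).

(2) Choose a positive vector $w$ whose entries are independent over $\mathbb Q$. By sign-coherence, $(wQ_t)_t$ satisfies (2). The entries of $wQ$ are independent over $\mathbb Q$, since $Q$ has rank $n$. Apply (1). ∎

## 6. Examples

**Example 1 (a matrix that is not totally sign-skew-symmetric).** Let
$$B=\begin{pmatrix}0&2&-3\\-2&0&2\\5&-2&0\end{pmatrix}.$$
Then $\mu_2B$ has $b_{13}=b_{31}=1$, so $B$ is not totally sign-skew-symmetric.

Nevertheless, $\mathbb T$ contains every reduced mutation sequence starting with $1$. Indeed, $\mu_1B$ is sign-skew-symmetric and cyclically oriented, with all off-diagonal entries of absolute value at least $2$. It also satisfies $2|b_{ij}|\ge|b_{ik}b_{kj}|$, where $k$ is the last mutated index and $\{i,j,k\}=\{1,2,3\}$. These conditions give $|b_{ij}b_{jk}|\ge2|b_{ik}|$ and $|b_{kj}b_{ji}|\ge2|b_{ki}|$. So they persist under mutation at any $j\ne k$.

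**Example 2 (admissibility is needed).** Let
$$B=\begin{pmatrix}0&0&1\\0&0&1\\0&0&0\end{pmatrix},$$
and mutate successively at $3,1,3,2,3,1,3,2$. All products $b_{jk}b_{kj}$ stay zero. Direct computation shows that the whole extended matrix returns to its initial value.

Set all initial variables equal to $1$. The third cluster variable then takes the values $1,\,2,\,3/2,\,10/3,\,9/10$. So the seed does not return.

**Example 3 (Corollary D is not a change of initial seed).** Let $b_{12}=-b_{21}=3$. On the nonempty open set
$$\theta_1>0>\theta_2,\qquad \theta_1^2+3\theta_1\theta_2+\theta_2^2<0,$$
every mutation sequence preserves the displayed quadratic form. These rows therefore have mixed signs at every vertex. They lie in no cone $\sigma_t^\pm$, yet Corollary D applies to almost all of them.

**Example 4 (genericity is needed in Corollary D).** Let $b_{12}=-b_{21}=2$. The row $(1,-1)$ never has a zero entry and returns to itself after mutating at $1$ and then $2$. The seed does not return.

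## References

[AIK] T. Asaka, T. Ishibashi, S. Kano, *Earthquake theorem for cluster algebras of finite type*, arXiv:2206.15226.

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005).

[C1] P. Cao, *F-invariant in cluster algebras*, preprint, 2023.

[C2] P. Cao, *Linear independence of global monomials on positive spaces*, arXiv:2608.30907.

[CHL] P. Cao, M. Huang, F. Li, *A conjecture on C-matrices of cluster algebras*, arXiv:1702.01221.

[CMMM] M.-W. Cheung, T. Magee, T. Mandel, G. Muller, *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

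[IK] T. Ishibashi, S. Kano, *Algebraic entropy of sign-stable mutation loops*, arXiv:1911.07587.

[LP] F. Li, J. Pan, *Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes*, arXiv:2201.01440.

[N] T. Nakanishi, *Synchronicity phenomenon in cluster patterns*, arXiv:1906.12036.

[NZ] T. Nakanishi, A. Zelevinsky, *On tropical dualities in cluster algebras*, arXiv:1101.3736.

[P] J. Pan, *Polytope realization of cluster structures*, arXiv:2312.15327.
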